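# The smoothness threshold for specification testing in nonparametric AR-ARCH models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether a time series follows a nonparametric AR($d$)-ARCH($d$) model with innovations independent of the entire past. When the conditional mean and volatility are $s$-Hölder, we show that the minimax separation exponent, in characteristic-function distance, is $\min(1/2,\,2s/d)$. For $s>d/4$ we construct a uniformly valid bootstrap test with power at rate exactly $n^{-1/2}$. We also estimate a smooth innovation distribution at rate $n^{-1/2}$. For $s<d/4$ both are impossible, even against infinitely smooth alternatives. The same results hold in i.i.d. location-scale and additive-noise regression.

## 1. Introduction

We observe $X_1,\dots,X_n$ from a strictly stationary real process. Fix $d\ge1$ and put
$$Y_t=X_t,\qquad Z_t=(X_{t-1},\dots,X_{t-d}),\qquad W_t=(X_{t-1},X_{t-2},\dots).$$
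Let $m(z)=E[Y_t\mid Z_t=z]$, $\sigma^2(z)=\operatorname{Var}(Y_t\mid Z_t=z)$ and $\varepsilon_t=(Y_t-m(Z_t))/\sigma(Z_t)$. The nonparametric AR-ARCH model is the hypothesis
$$H_0:\quad \varepsilon_t\text{ is independent of }W_t.$$

### Previous results

*Testing.* Hušková, Neumeyer, Niebuhr and Selk [1] posed this problem for $d=1$. They test independence from a fixed number of lags, assuming that $m$, $\sigma^2$ and the marginal density have Lipschitz derivatives. They derive the null limit, prove consistency against dependence on those lags, and propose a bootstrap without proof. Earlier tests for i.i.d. regression include [2, 3].

The strongest related result I know is due to Wornbard, Shen, Meunier and Gretton [4], for i.i.d. additive-noise models. Their debiased bootstrap test requires $\|\hat m-m\|_2=o_P(n^{-1/4})$, which over a Hölder ball needs $s>d/2$. It also requires estimating a further feature of the conditional error law.

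*The error distribution.* Root-$n$ expansions of residual distribution functions go back to Akritas and Van Keilegom [5]; see [6] for autoregression and [7] for several covariates. The multivariate results [8, 9] assume $s>3d/2$.

*Minimax theory.* A threshold at $d/4$ is known for quadratic functionals and variance estimation [10, 11, 12]. Kotekal and Kundu [13] obtain minimax rates for testing constancy of the variance. These results concern second-order quantities. I know of no previous minimax rate for testing the location-scale model itself, even for independent data.

### What is new

1. We determine the minimax exponent for testing $H_0$, for all $s$ and $d$ and with all lags included. Under the alternative, only the first two conditional moments need be smooth.
2. We prove uniform bootstrap validity and root-$n$ power for all $s>d/4$. This includes the range where $m$ cannot be estimated at rate $n^{-1/4}$.
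3. We recover the classical expansion for the innovation distribution for all $s>d/4$.
4. We prove that $d/4$ cannot be lowered in either problem.

The main new device is a multiscale *guard*. Under a rough alternative, the test statistic has a first-order bias that we do not attempt to remove. We show instead that whenever this bias can matter, the guard itself detects that $H_0$ is false. We combine this with known tools: orthogonal scores [14], undersmoothing on independent folds [15], the generalized jackknife [16], and pair statistics as in [11].

The results have limits. Our moment and mixing conditions are stronger than those of [1]. Theorem 2 asks more of the innovation density than [5–9] do. For $s\le d/4$ we determine the exponent but not subpolynomial factors. The procedure is designed for the proofs and is not tuned for practice.

## 2. Results

Let $C^s$ denote the Hölder space of functions with bounded derivatives up to order $p=\lceil s\rceil-1$, those of order $p$ being $(s-p)$-Hölder. As in [1], we use a window $K=[-a_n,a_n]^d$. Here $1\le a_n\le\log n$, and $a_n$ may be constant. Write $E_K,P_K$ for conditioning on $Z\in K$, and $1_K=1\{Z\in K\}$.

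**The distance.** Define a probability measure $\mu$ on frequencies $w=(u,v)$ as follows. Draw $u\sim N(0,1)$. Independently draw a lag order $\ell\ge d$ with probability $\mu_\ell\le2^{d-\ell}$, where $\mu_d>0$, and then $v\sim N(0,I_\ell)$, padded with zeros. Put
$$g_v=e^{iv\cdot W},\quad \gamma(v)=E_Kg_v,\quad \pi_v(z)=E[g_v\mid Z=z],\quad \varphi_\nu(u)=E_K[\varepsilon^\nu e^{iu\varepsilon}]\quad(\nu=0,1),$$
$$\Gamma(w)=E\big[1_K(e^{iu\varepsilon}-\varphi_0)(g_v-\gamma)\big],\qquad \Delta_n(P)^2=\int|\Gamma|^2\,d\mu .$$
This is the windowed distance of [1], summed over lag orders. Suppose all $\mu_\ell>0$ and $a_n\to\infty$. By dominated convergence, $\Delta_n(P)$ then has a limit, which is zero exactly when $H_0$ holds.

**The classes.** Fix $L\ge d+1$ and constants $L_q$, and put $\Lambda=(\log n)^L$. Let $\mathcal P_n$ consist of the stationary laws satisfying:

* **(A1)** For all integers $q\ge1$, the $\beta$-mixing coefficients satisfy $\beta(j)\le L_qj^{-q}$, and $E[|\varepsilon|^q\mid Z]\le L_q$ on $K$.
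* **(A2)** $P(Z\in K)\ge1/L$. On $K$, $Z$ has a density between $1/\Lambda$ and $\Lambda$, and $\sigma\ge1/\Lambda$. Also $\|m\|_{C^s(K)},\|\sigma\|_{C^s(K)}\le\Lambda$.

Only finitely many $q$ are used in any proof. The null class $\mathcal N_n\subset\mathcal P_n$ consists of the laws satisfying $H_0$ and

* **(A3)** $\|\pi_v\|_{C^{\min(s,d/4)}(K)}\le\Lambda(1+|v|_1)^L$ for $\mu$-almost every $v$.

Condition (A3) is the analogue of (A4) in [1], and is not imposed on alternatives. It is automatic for large $n$ if $\mu_d=1$.

It also follows from $H_0$ if $m,\sigma,1/\sigma\in C^s(\mathbb R^d)$ and the innovation density has bounded derivatives up to order $\lceil s\rceil$. Indeed, if $q$ is the transition density and $f_Z$ the density of $Z$, then
$$f_Z(z)\pi_v(z)=E\Big[e^{iv\cdot(z,W)}\prod_{j=1}^dq(z_j\mid z_{j+1},\dots,z_d,W^{(1)},\dots,W^{(j)})\Big],\tag{1}$$
where $W^{(j)}$ are the coordinates of $W$. Dividing by the same formula at $v=0$ bounds the norm in (A3) by $(1+|v|_1)^d$ times a polynomial in $a_n$ and $1/\inf_Kf_Z$. So (A3) holds after enlarging $L$ if necessary.

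Define
$$\xi_t(w)=1_K\Big[(e^{iu\varepsilon_t}-\varphi_0)(g_v-\gamma)-iu\Big(\varphi_0\varepsilon_t+\varphi_1\frac{\varepsilon_t^2-1}2\Big)(\pi_v(Z_t)-\gamma)\Big].\tag{2}$$
This is the complex form of the influence function in [1, Theorem 3.1].

**Theorem 1 (testing).** Fix $\alpha\in(0,1)$ and $0<\epsilon<2s/d$. Put
$$\rho_n=\begin{cases}n^{-1/2},&s>d/4,\\ n^{-2s/d+\epsilon},&s\le d/4.\end{cases}$$
The test $\psi_n$ of Section 3 has the following properties.

(a) $\limsup_n\sup_{P\in\mathcal N_n}E_P\psi_n\le\alpha$.

(b) For every $C_n\to\infty$, $\ \inf\{E_P\psi_n:P\in\mathcal P_n,\ \Delta_n(P)\ge C_n\rho_n\}\to1$.

(c) Let $s>d/4$. Then $E_{P_n}\psi_n\to\alpha$ for every sequence $P_n\in\mathcal N_n$ along which the covariance operator of $\xi_t$ has norm bounded away from zero.

In particular, if $a_n\to\infty$ and all $\mu_\ell>0$, the test is consistent against every violation of $H_0$ whose law eventually belongs to $\mathcal P_n$.

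**Theorem 2 (the innovation distribution).** Let $s>d/4$ and let $\mathcal F$ be a bounded subset of the Schwartz space. There is an estimator $\hat F$ such that
$$\sup_y\Big|\hat F(y)-\frac1{|I_K|}\sum_{t\in I_K}\Big[1\{\varepsilon_t\le y\}+f(y)\Big(\varepsilon_t+y\frac{\varepsilon_t^2-1}2\Big)\Big]\Big|=o_P(n^{-1/2}),$$
uniformly over $P\in\mathcal P_n$ satisfying $H_0$ with innovation density $f\in\mathcal F$. Here $I_K$ is the set of $t\le n$ with $Z_t\in K$, omitting the first $o(n)$ indices. In particular $\|\hat F-F\|_\infty=O_P(n^{-1/2})$, where $F$ is the innovation distribution function.

**Theorem 3 (lower bounds).** Let $a_n^2=o(\log\log n)$, and let $L$ and the $L_q$ be large enough.

(a) Let $\rho_n'=o(n^{-\min(1/2,\,2s/d)})$. For every test, the size on $\mathcal N_n$ plus the maximal type II error on $\{P\in\mathcal P_n:\Delta_n(P)\ge\rho'_n\}$ is at least $1-o(1)$.

For (b) and (c), let $s<d/4$ and $r_n=n^{-4s/(4s+d)}(\log n)^{-2s-2}$, so that $\sqrt n\,r_n\to\infty$.

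(b) Let $\chi\not\equiv0$ be smooth, $[0,1]$-valued and supported in $[0,1]^d$. Let $Q_\delta$ be the stationary law of
$$X_t=e_t+\delta\chi(Z_t)\sin V_t,$$
where the $e_t$ are standardized logistic, the $V_t$ are standard normal, and all are independent. For small $\delta$ and large $n$, $Q_\delta\in\mathcal P_n$ and $\Delta_n(Q_\delta)\ge c\delta^2$. Yet if $\delta_n^2\le r_n$, every test with asymptotic size at most $\alpha$ on $\mathcal N_n$ has power at most $\alpha+o(1)$ against $Q_{\delta_n}$.

(c) For some $\mathcal F$ and $c>0$, every estimator satisfies $\sup_PP(\|\hat F-F\|_\infty\ge cr_n)\ge1/2-o(1)$ over the class described in Theorem 2.

**Regression.** All three theorems hold for i.i.d. pairs $(Y_t,Z_t)$, with $W_t=Z_t$ and $\mu_d=1$. The upper-bound proofs are unchanged. In the lower bounds, draw the $Z_t$ independently from the density $f^{\otimes d}$ used there. For the additive-noise hypothesis that $Y-m(Z)$ is independent of $Z$, set $\sigma\equiv1$, use the residual $Y-\theta_1$ below, and delete the terms with index $\nu=1$.

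## 3. The test

**Tuning.** Take a small $\eta\in(0,1/10)$, and put
$$k=\lceil n^{3\eta}\rceil,\qquad r=\lceil1/(3\eta)\rceil,\qquad M=2^{Jd}\asymp n^{1-5\eta}\quad(J\in\mathbb N),$$
$$\tau=M^{-\min(s/d,\,1/2)},\qquad\zeta=M^{-\min(s/d,\,1/4)},\qquad\kappa_n=n^{1/2+2\eta}\tau\zeta+1/\log n.$$
If $s>d/4$, choose $\eta$ so small that $n^{1/2+2\eta}\tau\zeta$ decays polynomially. Otherwise choose $5\eta\le\epsilon$. In both cases
$$(1+\kappa_n)/\sqrt n=O(\rho_n),\qquad k^{-r}\le M^{-1}\le\tau^2\le\zeta^2.$$

Restrict $\mu$ to lag orders $\ell\le\ell_n=\lceil\log^2n\rceil$. This changes $\Delta_n$ by $o(1/n)$. Let $\mathcal H$ be the complex $L^2$ space of the restricted measure, regarded as a real Hilbert space. Let $O_t=(X_t,\dots,X_{t-\ell_n})$.

**Folds.** From the start of the series take every $\lceil n^\eta\rceil$-th vector $O_t$, until there are seven folds of size $\lfloor n^{1-\eta}/\log n\rfloor$. After one more gap of the same length, all remaining $O_t$ form the *main sample*. It has size $N\sim n$ and empirical measure $P_N$.

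Three folds supply *evaluation samples*, each consisting of the first $M$ observations in the fold with $Z\in K$. The other four supply pilots.

**Pilots.** Partition $K$ into $M$ congruent cubes $Q$, called cells. Let $D=\binom{p+d}{d}$. Fix $D$ disjoint small boxes in the unit cube such that any choice of one point per box admits unique polynomial interpolation of degree $p$, with uniformly bounded Lagrange polynomials. Small neighbourhoods of any interior unisolvent set will do. Rescale these boxes into each cell.

For $j\le rk$, take the $j$-th observation of the fold whose $Z$ falls in each box of $Q$. Interpolate the values $(Y,Y^2,g_v)$ at these $D$ points. This gives the $j$-th *replicate* on $Q$. For $l=1,\dots,r$, let $\hat\theta_l$ be the average of the first $lk$ replicates. If any fold has too few points, do not reject.

For a function $\Phi(O,\theta)$, its jackknifed version is
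$$\hat\Phi(O)=\sum_{l=1}^rc_l\,\Phi(O,\hat\theta_l(Z)),\qquad c_l=\frac{(-1)^{r-l}l^r}{l!\,(r-l)!}.$$
These weights satisfy $\sum_l c_l=1$ and $\sum_l c_ll^{-j}=0$ for $1\le j<r$.

Fix a smooth $\chi_0$ equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. For $\theta\in\mathbb R^2\times\mathbb C$ define the residual
$$\varepsilon_\theta=(Y-\theta_1)\,\frac{\chi_0(\Lambda^2(\theta_2-\theta_1^2))}{\sqrt{\theta_2-\theta_1^2}},$$
interpreted as zero where the numerator vanishes.

**Calibration.** Use one pilot and one evaluation sample. Let $\hat\gamma$ be the sample mean of $g_v$. Let $\hat\varphi_\nu$ be the sample mean of the jackknifed $\varepsilon_\theta^\nu e^{iu\varepsilon_\theta}$, projected onto the unit disc.

**Main statistic.** With a second pilot, put $\hat\Gamma=P_N\hat\Phi$, where
$$\Phi=1_K\Big[(e^{iu\varepsilon_\theta}-\hat\varphi_0)(g_v-\hat\gamma)-iu\Big(\hat\varphi_0\varepsilon_\theta+\hat\varphi_1\frac{\varepsilon_\theta^2-1}2\Big)(\theta_3-\hat\gamma)\Big].\tag{3}$$
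Let $S^*=N^{-1/2}\sum_t\omega_t\hat\Phi(O_t)$, summed over the main sample, with independent standard normal $\omega_t$. Let $q^*$ be the $(1-\alpha)$-quantile of $\|S^*\|$ given the data.

**Guard.** Let $\Psi=(\Psi_0,\Psi_1)$, where
$$\Psi_\nu=1_K\,u\big[\varepsilon_\theta^\nu e^{iu\varepsilon_\theta}(g_v-\hat\gamma)-\hat\varphi_\nu(\theta_3-\hat\gamma)\big].$$
For $0\le j\le J$, divide each cell into $2^{jd}$ congruent cubes, giving $M_j=M2^{jd}$ cubes in all. Let $b_j(z)\in\mathbb R^{DM_j}$ list, for each such cube, its indicator times each monomial of degree at most $p$ in coordinates rescaled to $[0,1]^d$.

The two remaining pairs of a pilot and an evaluation sample give two copies $\hat T_j,\hat T_j'$ of
$$\hat T_j=\frac{\sqrt{M_j}}M\sum_{O\text{ in the evaluation sample}}b_j(Z)\otimes\hat\Psi(O).$$
Put $U=\sum_{j=0}^J4^{-js}\langle\hat T_j,\hat T_j'\rangle$.

**The test $\psi_n$ rejects if $U>n^{2\eta}\zeta^2$ or $\sqrt N\|\hat\Gamma\|>q^*+\kappa_n$.**

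## 4. Expansion of the statistic

All bounds in this section are uniform over $\mathcal P_n$. We write $a\lesssim b$ for
$$a\le C(\log n)^C(1+|u|+|v|_1)^C\,b.$$
The frequency factor disappears on taking $\mathcal H$-norms, because $\mu$ has all moments. We write $\|\cdot\|_q$ for $L^q$ norms of random variables, and $PG$ for the expectation over a fresh $O$ with the folds held fixed.

### 4.1 Reductions

By Berbee's coupling [17], $b$ blocks separated by gaps of length $j$ can be made independent at total variation cost at most $b\beta(j)$. So, at cost $o(1)$, we may assume that the fold observations are i.i.d. and independent of the main sample.

The expected number of points of a fold in each box is at least $n^{4\eta}/(\log n)^C$. By Chernoff's bound, all folds have enough points with probability $1-o(1)$. We may therefore extend each fold to an infinite i.i.d. sequence. Then the evaluation samples are i.i.d. from $P_K$, the replicates in a cell are i.i.d., and different cells are independent.

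Davydov's covariance inequality [18] and (A1) give, for any fixed function $G$ of $(X_t,\dots,X_{t-\ell})$,
$$E|(P_N-P)G|^2\le C(\ell+1)\|G\|_4^2/N.\tag{4}$$

Let $\|\cdot\|_{s,Q}$ be the $C^s$ norm after rescaling $Q$ to the unit cube. Let $\bar\theta$ be the mean of a replicate, and let $\bar\pi_v$ be its third coordinate. Then $|\bar\pi_v|\le C$. Every fixed moment of the rescaled coefficients of a replicate is $\lesssim1$.

Given its nodes, the mean of a replicate interpolates $(m,m^2+\sigma^2,\pi_v)$. Interpolation is a bounded operator that reproduces Taylor polynomials, so
$$\|\bar\theta_1-m\|_{s,Q}+\|\bar\theta_2-m^2-\sigma^2\|_{s,Q}\lesssim\tau,\qquad\text{and under (A3),}\quad|\bar\pi_v-\pi_v|\lesssim\zeta.\tag{5}$$
We expand around $\theta^\circ=(m,\,m^2+\sigma^2,\,\bar\pi_v)$. Thus $|\bar\theta-\theta^\circ|\lesssim\tau$ even without (A3). Put
$$\tilde\theta=\sum_lc_l\hat\theta_l,\qquad\varrho=\tau^2+n^{-(1+\eta)/2}.$$

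### 4.2 Removing the nonlinear bias

Call $G(O,\theta)$ *tame* if it vanishes for $Z\notin K$, is smooth in $\theta$, and each of its $\theta$-derivatives, including that of order zero, is $\lesssim(1+|Y|+|\theta|)^C$. The constants may depend on the order. All functions jackknifed in Section 3 are tame, uniformly in the calibration values.

**Lemma 1.** Let $G$ be tame. Put $G^\circ=G(O,\theta^\circ(Z))$ and $\dot G(z)=E[\nabla_\theta G(O,\theta^\circ(Z))\mid Z=z]$. For $O$ independent of the pilot, $z\in K$ and fixed $q\ge2$:

(a) $E[|\hat G-G^\circ|^q\mid Z=z]^{1/q}\lesssim k^{-1/2}+\tau$.

(b) $\big|E[\hat G-G^\circ\mid Z=z]-\dot G(z)(\bar\theta-\theta^\circ)(z)\big|\lesssim\tau^2$.

(c) $\big\|P\hat G-PG^\circ-P[\dot G\,(\tilde\theta-\theta^\circ)]\big\|_2\lesssim\varrho$.

*Proof.* The vector $\hat\theta_l(z)-\bar\theta(z)$ is a mean of $lk$ centred i.i.d. vectors. By the Marcinkiewicz–Zygmund inequality, each of its $L^q$ norms is $\lesssim k^{-1/2}$. The mean value theorem and Hölder's inequality give (a).

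For (b), fix $O$ and expand $G(O,\hat\theta_l)$ around $\bar\theta$ to order $2r-1$. The expected remainder is $\lesssim(1+|Y|)^Ck^{-r}$.

By the moment–cumulant formula, each mixed moment of positive order of $\hat\theta_l-\bar\theta$ is a polynomial in $1/(lk)$ without constant term. Its coefficients are $\lesssim1$ and do not depend on $l$. The weights $c_l$ cancel the powers $1,\dots,r-1$. Therefore
$$\big|E[\hat G\mid O]-G(O,\bar\theta(Z))\big|\lesssim(1+|Y|)^Ck^{-r}.$$
Expanding $G(O,\bar\theta)$ around $\theta^\circ$ with a quadratic remainder gives (b).

The variable in (c) has mean $\lesssim\tau^2$ by (b). It is a sum of $M$ independent contributions, one from each cell. By Taylor's theorem, each has $L^2$ norm $\lesssim M^{-1}(k^{-1}+\tau^2)$. So its standard deviation is $\lesssim M^{-1/2}(k^{-1}+\tau^2)\lesssim\varrho$. ∎

**Lemma 2.** For each fixed $q\ge2$, $\ \|\hat\varphi_\nu-\varphi_\nu\|_q+\|\hat\gamma-\gamma\|_q\lesssim\tau$.

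*Proof.* Projection does not increase the error, since $|\varphi_\nu|\le1$. Before projection, the bias is $\lesssim\tau$ by Lemma 1(b). The remaining error has two parts: the sampling error given the pilot, and the fluctuation of the conditional mean given the pilot. Each is a sum of $M$ independent centred terms, conditionally so in the first case, with $L^q$ norms $\lesssim1/M$. Each is therefore $\lesssim M^{-1/2}\le\tau$. For $\hat\gamma$ there is only the sampling error. ∎

Let $\bar\xi$ be (2) with $\bar\pi_v$ in place of $\pi_v$. Since $E[\varepsilon\mid Z]=E[\varepsilon^2-1\mid Z]=0$, we have $P\bar\xi=\Gamma$.

Write $E'$ for expectation given the calibration. Define the $\mathcal H^2$-valued function
$$A(z)=(A_0,A_1)(z)=E'[\Psi(O,\theta^\circ(Z))\mid Z=z].$$
Using the main pilot, define the real functions
$$B_0=\frac{\tilde\theta_1-m}\sigma,\qquad B_1=\frac{(\tilde\theta_2-m^2-\sigma^2)-2m(\tilde\theta_1-m)}{2\sigma^2}.$$
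They do not depend on $w$.

**Lemma 3.** With $\mathcal L=-iP[1_K(A_0B_0+A_1B_1)]$,
$$E\|\hat\Gamma-P_N\bar\xi-\mathcal L\|^2\lesssim\varrho^2.$$

*Proof.* Write
$$\hat\Gamma-P_N\bar\xi=(P_N-P)(\hat\Phi-\bar\xi)+P(\Phi^\circ-\bar\xi)+P(\hat\Phi-\Phi^\circ).$$
Lemmas 1(a) and 2 give
$$\|\hat\Phi-\bar\xi\|_4\lesssim k^{-1/2}+\tau.\tag{6}$$
By (4), applied given the folds, the first term is $\lesssim n^{-1/2}(k^{-1/2}+\tau)\lesssim\varrho$ in $L^2$. The second term equals $P(Z\in K)(\hat\varphi_0-\varphi_0)(\hat\gamma-\gamma)$, which is $\lesssim\tau^2$ in $L^2$.

For the third term, apply Lemma 1(c) given the calibration. It remains to identify the linear term. At $\theta^\circ$, the derivative of $\Phi$ in $\theta_3$ has conditional mean zero given $Z$. The derivative of $\varepsilon_\theta$ in the direction $\tilde\theta-\theta^\circ$ is $-(B_0+B_1\varepsilon)$. The derivative of (3) with respect to the residual is
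$$\Phi'=iu\big[e^{iu\varepsilon}(g_v-\hat\gamma)-(\hat\varphi_0+\hat\varphi_1\varepsilon)(\bar\pi_v-\hat\gamma)\big].$$
It satisfies $E'[\Phi'\mid Z]=iA_0$ and $E'[\varepsilon\Phi'\mid Z]=iA_1$. So the linear term is $\mathcal L$. ∎

### 4.3 The guard controls the linear bias

Under an alternative, $A$ can be rough, and the direct bound $\|\mathcal L\|\lesssim\tau$ is too weak. For a Hilbert-valued function $G$ on $K$ define
$$T_jG=\sqrt{M_j}\,E_K[b_j(Z)\otimes G(Z)].$$
Each cube at level $j$ has probability $\lesssim1/M_j$. Cauchy–Schwarz on each cube gives
$$\|T_jG\|^2\lesssim E_K\|G(Z)\|^2.\tag{7}$$
Let $\bar A(z)=E'[\hat\Psi\mid Z=z]$. Lemma 1(b) gives $\sup_z\|\bar A(z)-A(z)\|\lesssim\tau$. Put
$$\mathcal A^2=\sum_{j=0}^J4^{-js}\|T_j\bar A\|^2.$$

**Lemma 4.** $E'U=\mathcal A^2$ and $E'(U-\mathcal A^2)^2\lesssim\mathcal A^2/M+\zeta^4$.

*Proof.* Given the calibration, $\hat T_j$ and $\hat T'_j$ are i.i.d. with mean $T_j\bar A$. This gives the first claim. Split their covariance operator $\Sigma_j$ into two parts by conditioning on the pilot.

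For a unit vector $x$ with blocks $x_R$ indexed by the cubes $R$ at level $j$, the sampling part of $\langle\Sigma_jx,x\rangle$ is
$$\lesssim\frac{M_j}M\sum_RP_K(Z\in R)\|x_R\|^2\lesssim\frac1M .$$
The trace of this part is $\lesssim M_j/M$.

The conditional mean given the pilot is a sum over cells of independent vectors lying in orthogonal subspaces. By (7), each has second moment $\lesssim1/M$. So the second part has norm $\lesssim1/M$ and trace $\lesssim1$. Consequently
$$\operatorname{Var}'\langle\hat T_j,\hat T_j'\rangle=2\langle\Sigma_jT_j\bar A,T_j\bar A\rangle+\operatorname{tr}\Sigma_j^2\lesssim\frac{\|T_j\bar A\|^2+2^{jd}}M.$$
Now sum the standard deviations with weights $4^{-js}$. Since $2^{Jd}=M$,
$$4^{-js}2^{jd/2}M^{-1/2}\le\max(M^{-1/2},M^{-2s/d})=\zeta^2,$$
and there are $O(\log n)$ terms. ∎

**Lemma 5.** $E'\|\mathcal L\|^2\lesssim\tau^2(\mathcal A+\tau)^2$.

*Proof.* Put
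$$D_Q=\sup\big\{\|E_K[1\{Z\in Q\}B(Z)A(Z)]\|:\ \|B\|_{s,Q}\le1\big\}.$$
Take such a $B$. Let $B^{(j)}$ be its piecewise Taylor polynomial on the level-$j$ cubes of $Q$, and let $B^{(-1)}=0$. On each level-$j$ cube, the rescaled coefficients of $B^{(j)}-B^{(j-1)}$ are $O(2^{-js})$. Also $|B-B^{(J)}|\le C2^{-Js}\le C\tau$.

Apply Cauchy–Schwarz over the $2^{jd}$ level-$j$ cubes of $Q$, and use $\sup_z\|A(z)\|\lesssim1$. This gives
$$D_Q\lesssim M^{-1/2}\sum_{j=0}^J2^{-js}\|T_j(1_QA)\|+\tau/M.$$
For different cells, the vectors $T_j(1_QA)$ are orthogonal. Together with (7), this yields
$$M\sum_QD_Q^2\lesssim\sum_j4^{-js}\|T_jA\|^2+\tau^2\lesssim(\mathcal A+\tau)^2.$$

By (5) and (A2), $\|EB_\nu\|_{s,Q}\lesssim\tau$ and $E\|B_\nu-EB_\nu\|_{s,Q}^2\lesssim1$. The restrictions of $B_\nu$ to different cells are independent of each other and of the calibration. Hence
$$E'\|\mathcal L\|^2\lesssim\tau^2\Big(\sum_QD_Q\Big)^2+\sum_QD_Q^2\le(\tau^2+M^{-1})\,M\sum_QD_Q^2 .$$
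Since $M^{-1}\le\tau^2$, the claim follows. ∎

**Proposition 6.** Uniformly over $\mathcal P_n$,
$$1\{U\le n^{2\eta}\zeta^2\}\,\sqrt N\,\|\hat\Gamma-P_N\bar\xi\|=o_P(\kappa_n).\tag{8}$$
Uniformly over $\mathcal N_n$, we have $P(U>n^{2\eta}\zeta^2)\to0$ and
$$\sqrt N\,\|\hat\Gamma-P_N\xi\|=o_P(\kappa_n).\tag{9}$$

*Proof.* If $\mathcal A>2n^\eta\zeta$, Lemma 4 and Chebyshev's inequality show that $U\le n^{2\eta}\zeta^2$ has conditional probability $\lesssim n^{-2\eta}$. On the event $\mathcal A\le2n^\eta\zeta$, Lemmas 3 and 5 bound $\sqrt N\|\hat\Gamma-P_N\bar\xi\|$ in $L^2$ by
$$C(\log n)^C\big(n^{1/2+\eta}\tau\zeta+n^{-\eta/2}\big)=o(\kappa_n).$$
This proves (8).

Under $H_0$,
$$A_\nu=u\big[\varphi_\nu(\pi_v-\bar\pi_v)+(\varphi_\nu-\hat\varphi_\nu)(\bar\pi_v-\hat\gamma)\big].$$
By (5), (7) and Lemma 2, $E\mathcal A^2\lesssim\zeta^2$. Lemma 4 then gives $E|U|\lesssim\zeta^2$, so the guard rejects with probability $o(1)$. Finally, $\bar\xi-\xi$ is centred and has $L^4$ norm $\lesssim\zeta$. Now (4) and (8) give (9). ∎

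## 5. Proofs of the upper bounds

### Proof of Theorem 1

**Power.** We have $|\bar\xi|\le C1_K(1+|u|)(1+\varepsilon^2)$, with no logarithmic factor. By (4) and $\sum_\ell\ell\mu_\ell<\infty$, it follows that $\sqrt N\|P_N\bar\xi-\Gamma\|=O_P(1)$. By Markov's inequality and (6),
$$q^{*2}\le P_N\|\hat\Phi\|^2/\alpha=O_P(1).$$
Unless the guard rejects, (8) gives $\sqrt N\|\hat\Gamma\|\ge\sqrt N\Delta_n-O_P(1+\kappa_n)$. This proves (b).

**Gaussian approximation.** Let $P\in\mathcal N_n$ and $S=\sqrt NP_N\xi$. Let $G$ be a centred Gaussian element of $\mathcal H$ with covariance $\Sigma=E\,\xi\otimes\xi$. Under $H_0$ the $\xi_t$ are martingale differences, hence uncorrelated.

Put $\delta=1/(4\log n)$. For $x\ge0$ let $H_x(y)=\chi_0((\|y\|-x)/\delta)$, where we take $0\le\chi_0\le1$. Then
$$1\{\|y\|\ge x+\delta\}\le H_x(y)\le1\{\|y\|>x\}.$$
The first three derivatives of $H_x$ are $O(\delta^{-3})$. Its Hessian is a multiple of the identity plus an operator of rank one, both of norm $O(\delta^{-2})$.

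Split the main sample into alternating blocks of lengths $\lceil N^{1/8}\rceil$ and $\lceil N^{1/16}\rceil$. The short blocks and the leftover terms contribute $O(N^{-1/32})$ to $S$ in $L^2$. The long blocks can be made independent at total variation cost $o(1)$.

Replace the long block sums one at a time by Gaussian elements with the same covariance. By Taylor's theorem, this changes $EH_x$ by
$$O(\delta^{-3}N^{7/8}N^{3/8}N^{-3/2})=o(1).$$
The resulting Gaussian element has covariance $(1-O(N^{-1/16}))\Sigma$. Thus
$$\sup_x|EH_x(S)-EH_x(G)|\to0.\tag{10}$$

For the bootstrap, (5) and (6) show that replacing $\hat\Phi$ by $\xi$ changes $S^*$ by $O_P(n^{-c})$ in conditional $L^2$, for some $c>0$. After this replacement it is conditionally Gaussian with covariance $\hat\Sigma=P_N\,\xi\otimes\xi$. By (4), both $|\operatorname{tr}(\hat\Sigma-\Sigma)|$ and the Hilbert–Schmidt norm of $\hat\Sigma-\Sigma$ are $\lesssim n^{-1/2}$ in $L^2$.

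Interpolating linearly between the covariances, the two Gaussian expectations of $H_x$ differ by at most $\frac12\sup_y|\operatorname{tr}(\nabla^2H_x(y)(\hat\Sigma-\Sigma))|$. The form of the Hessian now gives
$$\sup_x|E^*H_x(S^*)-EH_x(G)|=o_P(1),\tag{11}$$
where $E^*$ is expectation given the data. Both (10) and (11) are uniform over $\mathcal N_n$.

**Level.** Fix $\alpha'\in(\alpha,1)$, and let $x$ be the $(1-\alpha')$-quantile of $\|G\|$. Then $P(\|G\|>x-\delta)\ge\alpha'$. By (11), $q^*\ge x-2\delta$ with probability tending to one.

By Proposition 6 and $\kappa_n\ge4\delta$, rejection implies $\|S\|\ge x+\delta$, outside an event of probability $o(1)$. By (10), this has probability at most $\alpha'+o(1)$. Letting $\alpha'\downarrow\alpha$ proves (a).

For (c), take $0<\alpha'<\alpha$ and define $x$ as before. Now (11) gives $q^*\le x+\delta$ with probability tending to one. So the rejection probability is at least
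$$P(\|G\|>x+2\delta+2\kappa_n)-o(1).$$
Write $\|G\|^2$ as $\lambda_1\chi_1^2$ plus an independent variable, where the top eigenvalue $\lambda_1$ is bounded below. This shows that its distribution functions are equicontinuous. Since $x$ is bounded and $\kappa_n\to0$, the last display tends to $\alpha'$. Let $\alpha'\uparrow\alpha$. ∎

### Proof of Theorem 2

Use the main pilot and the tame function
$$G(O,\theta;u)=1_K\Big[\int_0^{\varepsilon_\theta}e^{iux}dx-\hat\varphi_0\varepsilon_\theta-\hat\varphi_1\frac{\varepsilon_\theta^2-1}2\Big].$$
Let $G^\dagger$ be the same expression with the true $\varepsilon,\varphi_0,\varphi_1$. Then $PG^\circ=PG^\dagger$. Under $H_0$, the linear term in Lemma 1(c) is
$$\sum_\nu(\hat\varphi_\nu-\varphi_\nu)P[1_KB_\nu].$$
In each summand the two factors are independent and have $L^2$ norms $\lesssim\tau$. The decomposition in Lemma 3 therefore gives, for some $c,C>0$ and all $u\in\mathbb R$,
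$$E|P_N\hat G(u)-P_NG^\dagger(u)|\le Cn^{-1/2-c}(1+|u|)^C.\tag{12}$$

Let $\phi$ be smooth and even, supported in $[-1,1]$, and equal to $1$ near $0$. Put $b=n^{-c/(2C+2)}$. Let $k_b$ be the kernel with Fourier transform $\phi(bu)$, and let $\mathcal K_b(y)=\int_{-\infty}^yk_b$. Define
$$\hat F(y)=\mathcal K_b(y)-\frac1{2\pi}\int\phi(bu)e^{-iuy}\,\frac{P_N\hat G(u)}{P_N1_K}\,du.$$
By (4), $P_N1_K\ge1/(2L)$ with probability tending to one. By (12), replacing $\hat G$ by $G^\dagger$ costs $o_P(n^{-1/2})$, uniformly in $y$. After the replacement, Fourier inversion gives
$$\frac1{|I_K|}\sum_{t\in I_K}\Big[\mathcal K_b(y-\varepsilon_t)+(k_b*f)(y)\,\varepsilon_t+(k_b*f_1)(y)\frac{\varepsilon_t^2-1}2\Big],$$
where $f_1(y)=yf(y)$ and $I_K$ consists of the main-sample indices with $Z_t\in K$.

The kernel is a Schwartz function whose moments of positive order vanish. So convolution with $k_b$ changes $F$, $f$ and $f_1$ uniformly by $O(b^q)$, for every $q$.

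The event $\{Z_t\in K\}$ is determined by the past. Hence the innovations at successive visits to $K$ are i.i.d. with law $F$. Let $F_N$ be the empirical distribution function of those indexed by $I_K$.

The sequential uniform empirical process is asymptotically equicontinuous [19, Theorem 2.12.1], which allows the random sample size $|I_K|\asymp n$. Since $F$ is uniformly Lipschitz, it follows that
$$\|k_b*(F_N-F)-(F_N-F)\|_\infty=o_P(n^{-1/2}).$$
Combining these statements proves the expansion. ∎

## 6. Proof of Theorem 3

In this section a hat denotes a Fourier transform. Every chain below has a transition density between $f/2$ and $2f$, where $f$ is a fixed Gaussian or logistic density.

Doeblin's condition then gives a unique stationary law and uniform geometric $\beta$-mixing. The stationary density of $Z$ is within a factor $2^d$ of $f^{\otimes d}$. Since $a_n^2=o(\log\log n)$, the mixing, moment and density conditions of $\mathcal P_n$ hold for large $n$. Only the conditions on $m$, $\sigma$ and $\pi_v$ need checking.

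### Part (a)

Let $f$ be the standard normal density and $P_0\in\mathcal N_n$ the corresponding i.i.d. law.

**Construction.** Put $R=\lceil s\rceil+1$. Choose a nonzero $B\in C_c^\infty((0,1)^d)$ with $\int B(x)x_d^j\,dx_d=0$ for $0\le j<R$. Divide $[0,1]^d$ into cubes $Q$ of side $h$ with corners $z_Q$. For signs $\omega_Q$, put
$$b_\omega(z)=\frac1{f(z_d)}\sum_Q\omega_QB\Big(\frac{z-z_Q}h\Big),$$
with $B$ scaled so that $|b_\omega|\le1$.

Choose $G,H\in C_c^\infty(\mathbb R)$ whose moments of orders $0,1,2$ are $(0,0,0)$ and $(0,1,0)$ respectively, with $G\not\equiv0$ and $|G|\le f/4$. Put $\lambda=h^s$. For small $h$, let $P_\omega$ be the stationary chain with transition density
$$q_\omega(y\mid z)=f(y)+b_\omega(z)\big(G(y)+\lambda H(y)\big).$$
Since $\int b_\omega(z)f(z_d)\,dz_d=0$, the stationary law of $Z$ is exactly $f^{\otimes d}$. Also $m=\lambda b_\omega$ and $\sigma^2=1-\lambda^2b_\omega^2$ have bounded $C^s$ norms. So $P_\omega\in\mathcal P_n$.

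**Separation.** For $|u|\le1$, expansion in $\lambda$ gives
$$E[e^{iu\varepsilon}\mid Z]=\hat f+b_\omega(\hat G+\lambda\hat H-iu\lambda\hat f)-iu\lambda b_\omega^2\hat G+O(\lambda^2).$$
Take $v\in[1/(2d),1/d]^d$. The vanishing moments of $B$ give $E[b_\omega(g_v-\gamma)]=O(h^R)=o(\lambda)$. Therefore
$$\Gamma(u,v)=-iu\lambda\hat G(u)\,E[b_\omega^2(g_v-\gamma)]+o(\lambda).$$
By symmetry, $\gamma$ is real. So the imaginary part of the last expectation is $E[b_\omega^2\sin(v\cdot Z)]$, which is bounded below by a positive constant. The function $\hat G$ is entire and nonzero. Hence $\Delta_n(P_\omega)\ge ch^s$ for all $\omega$.

**Indistinguishability.** The likelihood ratio of $P_\omega$ to $P_0$ is
$$\prod_{t=d+1}^n\Big(1+b_\omega(Z_t)\frac{G+\lambda H}f(X_t)\Big).$$
If no cube is visited twice, its average over independent uniform signs is exactly $1$. So the total variation distance between the mixture and $P_0$ is at most the $P_0$-probability of a repeated visit.

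If $t'<t$ and $Z_{t'},Z_t$ share a cube, then $|X_{t-j}-X_{t'-j}|\le h$ for $j=1,\dots,d$. Conditioning successively on the past bounds the probability of this by $(2h\|f\|_\infty)^d\le h^d$. So the distance is at most $n^2h^d$.

Take $h^d\sim\epsilon'n^{-2}$, with $\epsilon'$ arbitrarily small. This proves (a) when $\rho_n'=o(n^{-2s/d})$.

When $\rho'_n=o(n^{-1/2})$, use a single cube and the transition density $f+\epsilon'n^{-1/2}bG$. Then $m=0$ and $\sigma=1$. For $v\in\mathbb R^d$,
$$\Gamma(u,v)=\epsilon'n^{-1/2}\hat G(u)E[b(Z)g_v],$$
so $\Delta_n\ge c\epsilon'n^{-1/2}$. The Kullback–Leibler divergence from $P_0$ is at most $\epsilon'^2$. Pinsker's inequality completes the proof. ∎

### A rough mean imitates extra noise

Now let $f$ be the standardized logistic density, for which $f'/f$ is bounded. Let $\chi$ be as in (b), or let $\chi\equiv1$. Put $h=n^{-2/(4s+d)}$, so that $nh^d\le1$.

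Choose a smooth $B$ supported in $(-1,1)^d$ with $\sum_{j\in\mathbb Z^d}B(x-j)^2=1$. For independent standard normal $\omega_j$, put
$$V_\omega(z)=\sum_j\omega_jB(z/h-j).$$
For each $z$, this variable is exactly standard normal. Let $P_\omega$ be the stationary law of
$$X_t=m_\omega(Z_t)+e_t,\qquad m_\omega=\delta\chi\sin V_\omega .$$
Each $P_\omega$ satisfies $H_0$.

Suppose $\delta^2\le r_n$, that is, $\delta\le h^s(\log n)^{-s-1}$. With probability $1-o(1)$, all $\omega_j$ that affect $K$ are at most $\log n$ in absolute value. On this event
$$\|m_\omega\|_{C^s(K)}\le C\delta(\log n/h)^s\to0,$$
so $P_\omega\in\mathcal P_n$. For $\chi$ as in (b), this bound holds on all of $\mathbb R^d$, and (1) gives $P_\omega\in\mathcal N_n$.

**Lemma 7.** If $\delta^2\le r_n$, the laws of $(X_1,\dots,X_n)$ under the mixture $E_\omega P_\omega$ and under $Q_\delta$ have total variation distance $o(1)$.

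*Proof.* All transition densities involved are $f(y)e^{O(\delta)}$. So, at total variation cost $O(\delta)$, we may start all chains with $(X_1,\dots,X_d)\sim f^{\otimes d}$.

Fix $t>d$, and condition on $X_1,\dots,X_{t-1}$ under the mixture. Let
$$N_t=\#\{d<t'<t:\ |Z_{t'}-Z_t|_\infty<2h\}.$$
We have $V_\omega(Z_t)=\langle\omega,a\rangle$ for the unit vector $a=(B(Z_t/h-j))_j$. Moving $\omega$ in the direction $a$ affects at most $N_t$ terms of the log-likelihood. Each such term has derivative $O(\delta)$ in that direction.

Condition also on the component of $\omega$ orthogonal to $a$. The posterior law of $V_\omega(Z_t)$ is then $N(0,1)$ tilted by the exponential of a $C\delta N_t$-Lipschitz function.

A tilt by a $\lambda$-Lipschitz function $g$ moves $N(0,1)$ by at most $C\lambda$ in total variation. This is trivial for $\lambda>1$. For $\lambda\le1$, normalize $g(0)=0$ and use $|e^{g(x)}-1|\le\lambda|x|e^{|x|}$. Averaging over the orthogonal component, the posterior $\Pi_t$ of $V_\omega(Z_t)$ is within $C\delta N_t$ of $N(0,1)$.

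The predictive density of the mixture differs from the transition density of $Q_\delta$ by
$$\int\big[f(y-\delta\chi(Z_t)\sin x)-f(y)\big]\,(\Pi_t-N(0,1))(dx).$$
In absolute value this is at most $C\delta^2N_tf(y)$. Bound each conditional Kullback–Leibler divergence by the $\chi^2$ divergence. The chain rule gives
$$\mathrm{KL}(E_\omega P_\omega\,\|\,Q_\delta)\le C\delta^4\sum_tEN_t^2.$$

All transition densities are bounded. Successive conditioning therefore shows that each $t'$ is counted in $N_t$ with probability at most $Ch^d$.

Now suppose that $t''<t'\le t-d$ are both counted. Then each of the $2d$ distinct coordinates of $Z_{t'}$ and $Z_t$ lies in an interval of length at most $8h$ determined by earlier observations. This has probability at most $Ch^{2d}$. There are at most $dn$ other pairs, each with probability at most $Ch^d$. Hence
$$EN_t^2\le C(nh^d+n^2h^{2d})\le Cnh^d.$$
The divergence is thus at most $C\delta^4n^2h^d\le C(\log n)^{-4s-4}$. Apply Pinsker's inequality. ∎

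### Parts (b) and (c)

The power bound in (b) follows from Lemma 7, because the prior gives $\mathcal N_n$ probability $1-o(1)$.

Put $c_0=E\sin^2V_t$. Under $Q_\delta$ we have $m=0$ and $\sigma^2=1+c_0\delta^2\chi^2$, so $Q_\delta\in\mathcal P_n$. For $|u|\le1$ and $v\in\mathbb R^d$, Taylor expansion gives
$$\Gamma(u,v)=-\tfrac12c_0\delta^2\big(u\hat f'(u)+u^2\hat f(u)\big)\,E[\chi^2(Z)(g_v-\gamma)]+O(\delta^3).$$
The function of $u$ is analytic, and it is nonzero because $f$ is not Gaussian. The law of $Z$ is within $O(\delta)$ of $f^{\otimes d}$. So, as in part (a), the expectation has imaginary part bounded below for $v\in[1/(2d),1/d]^d$. Hence $\Delta_n(Q_\delta)\ge c\delta^2$, which proves (b).

For (c), take $\chi\equiv1$ and $\delta^2=r_n$. Now $Q_\delta$ is an i.i.d. law, so it also satisfies $H_0$. Its innovation distribution function is
$$F_\delta(y)=E\,F\big(y\sqrt{1+c_0\delta^2}-\delta\sin V_t\big)=F(y)+\tfrac12c_0\delta^2\big(yf(y)+f'(y)\big)+O(\delta^3),$$
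where $F$ is the logistic distribution function. Thus $\|F_\delta-F\|_\infty\ge2cr_n$ for some $c>0$. The densities of $F_\delta$, $0\le\delta\le1$, form a bounded subset $\mathcal F$ of the Schwartz space.

Every $P_\omega$ has innovation distribution $F$. By Lemma 7, any estimator has error at least $cr_n$ with probability at least $1/2-o(1)$, either under $Q_\delta$ or under the mixture. The prior gives the admissible class probability $1-o(1)$, so (c) follows. ∎
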